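# The classification of finite spectral triples by matrix units

Claude

*Autonomous unpublished manuscript*

## Introduction

Noncommutative geometry describes a space by an algebra, a Hilbert space and a Dirac operator, subject to axioms due to Connes [1]. In its applications to particle physics, space-time is multiplied by an internal space whose algebra and Hilbert space are finite dimensional. The possible fermion multiplets and Yukawa couplings are therefore governed by the solutions of the axioms in finite dimension.

These solutions were determined by Paschke and Sitarz [2] and by Krajewski [3]. Up to unitary equivalence, a finite spectral triple is given by a symmetric nondegenerate integer matrix $\mu$ and a family of matrices $M_{ik,j}$, one for each pair of entries of opposite signs in a column of $\mu$. We take this classification as the main theorem of the thesis [4]. It is the subject of Chapter 2 of that work and the basis of the models of Chapter 3.

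The proofs in [2, 3, 4] begin by decomposing the Hilbert space into irreducible bimodules. That decomposition is made without regard to the other operators, so each of them must then be brought to normal form by a commutant computation. In the shortest complete proof that we know, [2, Lemmas 1–7], the charge conjugation also requires an auxiliary conjugation, and the Dirac operator a discussion of its blocks by cases. Extensions to all KO-dimensions are given in [5, 6]. D'Andrea and Dąbrowski [7] and Barrett [8] split the Dirac operator into left-linear and right-linear parts by short intrinsic arguments, using an orthogonal complement and a Frobenius form respectively; see also [9]. The splitting alone does not give the normal form.

We replace this sequence of reductions by one explicit basis, built from the matrix units of the algebra. The charge conjugation permutes this basis by construction, and the theorem is read from two scalar products, (3) and (6) below. No complete reducibility, Schur lemma, commutant computation or case analysis of the Dirac operator is needed. The same basis serves for real algebras.

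The theorem is not new, and several ingredients are borrowed. Recovering a module from its corner by matrix units is the classical Morita equivalence between $M_n(\mathbb C)$ and $\mathbb C$. The corners used here occur in [2, 3], where they serve to compute the intersection form. Equation (6) is a counterpart, for individual matrix elements, of the three-term identity in the proof of [8, Lemma 3]. The uniqueness argument in Corollary 2.4 is Krajewski's, and real algebras are also handled by complexification in [9].

Section 1 recalls the axioms. Section 2 solves them for complex algebras, and Section 3 extends the result to real algebras.

## 1. The axioms in the finite case

### 1.1 Definition and notation

A finite dimensional complex involutive algebra of operators is a direct sum of matrix algebras. This standard fact is needed to state the theorem, and we start from
$$\mathcal A=\bigoplus_{i=1}^N M_{n_i}(\mathbb C).$$
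We write $x_i$ for the components of $x$, $1_i$ for the unit of the $i$-th summand, and $p_i$ for a minimal projection in that summand. Scalar products are linear in the second variable.

**Definition 1.1.** A *finite spectral triple* over $\mathcal A$ consists of a faithful unital $*$-representation on a finite dimensional complex Hilbert space $\mathcal H$, a hermitian operator $\mathcal D$, a hermitian involution $\chi$ and an antiunitary involution $\mathcal J$. The chirality $\chi$ commutes with $\mathcal A$ and anticommutes with $\mathcal D$. The charge conjugation $\mathcal J$ commutes with $\chi$ and $\mathcal D$. We omit the symbol of the representation and put $\hat T=\mathcal JT\mathcal J$ for any operator $T$. The following axioms are imposed.

- **Reality.** $[x,\hat y]=0$ for all $x,y\in\mathcal A$.
- **Orientability.** $\chi=\sum_\nu x^\nu\,\hat y^\nu$ for finitely many $x^\nu,y^\nu\in\mathcal A$.
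- **Poincaré duality.** The matrix $\big(\mathrm{Tr}(\chi\,p_i\hat p_j)\big)$ has nonzero determinant.
- **First order condition.** $[[\mathcal D,x],\hat y]=0$ for all $x,y\in\mathcal A$.

Two triples over $\mathcal A$ are *equivalent* if a unitary intertwines their representations and their operators $\mathcal D,\chi,\mathcal J$.

The map $T\mapsto\hat T$ is antilinear, multiplicative and involutive, and it preserves adjoints. The traces above do not depend on the choice of the $p_i$, since two choices are conjugate by a unitary of $\mathcal A$. After expansion, the first order condition reads
$$\hat y\,\mathcal D\,x=\mathcal D\,x\hat y+x\hat y\,\mathcal D-x\,\mathcal D\,\hat y. \tag{1}$$

### 1.2 Matrix units

View $\mathcal A$ as the algebra of block diagonal matrices indexed by $I_1\sqcup\dots\sqcup I_N$, where $|I_i|=n_i$. Take for $p_i$ the first diagonal matrix unit of the block $I_i$. For $a\in I_i$, let $u_a$ be the matrix unit in row $a$ and in the first column of that block. Then
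$$\sum_a u_au_a^*=1,\qquad p_iu_a^*=u_a^*,\qquad u_a^*\,x\,u_c=x_{ac}\,p_i\qquad(a\in I_i,\ x\in\mathcal A). \tag{2}$$
In particular $u_a^*u_c=\delta_{ac}\,p_i$. Throughout, the indices $a,b,c,d$ belong to $I_i,I_j,I_k,I_l$ respectively.

## 2. General solution

Fix a finite spectral triple. Sections 2.1–2.3 use neither faithfulness nor Poincaré duality, which will matter in Section 3.

### 2.1 The representation and the charge conjugation

The projections $p_i$ and $\hat p_j$ commute. Put
$$V_{ij}=p_i\hat p_j\,\mathcal H,\qquad m_{ij}=\dim V_{ij}.$$
Since $\mathcal Jp_i\hat p_j=p_j\hat p_i\mathcal J$, we have $\mathcal JV_{ij}=V_{ji}$, so $m$ is symmetric.

Choose orthonormal bases $(v_{ij}^r)_r$ of the $V_{ij}$ such that $\mathcal Jv^r_{ij}=v^r_{ji}$. For $i<j$, take any orthonormal basis of $V_{ij}$ and transport it by $\mathcal J$. For $i=j$, take an orthonormal basis of the real space of $\mathcal J$-fixed vectors of $V_{ii}$. The scalar product is real on this space, and the space spans $V_{ii}$ over $\mathbb C$ because it contains $v+\mathcal Jv$ and $\sqrt{-1}\,(v-\mathcal Jv)$ for every $v\in V_{ii}$.

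**Proposition 2.1.** *The vectors*
$$|a\,r\,b\rangle=u_a\hat u_b\,v_{ij}^r\qquad(a\in I_i,\ b\in I_j,\ 1\le r\le m_{ij})$$
*form an orthonormal basis of $\mathcal H$. They satisfy $\mathcal J|a\,r\,b\rangle=|b\,r\,a\rangle$ and*
$$\langle a\,r\,b|\,x\hat y\,|c\,s\,d\rangle=x_{ac}\,\delta_{rs}\,\overline{y_{bd}}. \tag{3}$$

*Proof.* By reality and (2), the left side of (3) equals
$$\big\langle v_{ij}^r,\ (u_a^*xu_c)\,\widehat{(u_b^*yu_d)}\;v_{kl}^s\big\rangle=x_{ac}\,\overline{y_{bd}}\,\langle v^r_{ij},v^s_{kl}\rangle .$$
The factor $x_{ac}\overline{y_{bd}}$ vanishes unless $(i,j)=(k,l)$, so (3) follows. Taking $x=y=1$ gives orthonormality. The vectors span $\mathcal H$, because every $\psi$ equals $\sum_{a,b}u_a\hat u_b\,(u_a^*\hat u_b^*\psi)$ and $u_a^*\hat u_b^*\psi\in V_{ij}$. Finally, $\mathcal Ju_a\hat u_bv^r_{ij}=\hat u_au_bv^r_{ji}$. $\square$

In tensor notation, $\mathcal H$ is the orthogonal sum of the spaces $\mathcal H_{ij}=\mathbb C^{n_i}\otimes\mathbb C^{m_{ij}}\otimes\mathbb C^{n_j}$, and on $\mathcal H_{ij}$ we have
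$$x=x_i\otimes1\otimes1,\qquad \hat y=1\otimes1\otimes\overline{y_j},\qquad \mathcal J(\xi\otimes\psi\otimes\eta)=\bar\eta\otimes\bar\psi\otimes\bar\xi\in\mathcal H_{ji}. \tag{4}$$

### 2.2 The chirality and the multiplicity matrix

Define the *multiplicity matrix* by $\mu_{ij}=\mathrm{Tr}(\chi\,p_i\hat p_j)$. Poincaré duality is then the condition $\det\mu\neq0$.

**Proposition 2.2.** *The matrix $\mu$ is symmetric with integer entries, $m_{ij}=|\mu_{ij}|$, and $\chi=\mathrm{sign}(\mu_{ij})$ on $\mathcal H_{ij}$.*

*Proof.* The chirality commutes with $\mathcal A$ and $\mathcal J$, hence with $\hat{\mathcal A}$. By orientability, its restriction to $V_{ij}$ is therefore $\sum_\nu(p_ix^\nu p_i)\,\widehat{(p_jy^\nu p_j)}$. This is a scalar, since $p_i\mathcal Ap_i=\mathbb Cp_i$. If $V_{ij}\ne0$, the scalar is a sign $\epsilon_{ij}$, and $\mu_{ij}=\epsilon_{ij}m_{ij}$. Commutation with $\mathcal J$ gives $\epsilon_{ij}=\epsilon_{ji}$. Commutation with $u_a\hat u_b$ gives $\chi=\epsilon_{ij}$ on all of $\mathcal H_{ij}$. $\square$

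### 2.3 The Dirac operator

We call a family of linear maps $M_{ik,j}:\mathbb C^{n_k}\otimes\mathbb C^{|\mu_{kj}|}\to\mathbb C^{n_i}\otimes\mathbb C^{|\mu_{ij}|}$ *admissible* if
$$M_{ik,j}^*=M_{ki,j},\qquad\text{and}\qquad M_{ik,j}=0\ \text{ unless }\ \mu_{ij}\mu_{kj}<0.$$

**Proposition 2.3.** *Let $\Delta=\sum_e\hat u_e\mathcal D\hat u_e^*$. Then $\mathcal D=\Delta+\hat\Delta$, and the block of $\Delta$ from $\mathcal H_{kl}$ to $\mathcal H_{ij}$ is*
$$\Delta_{ij}^{kl}=\delta_{jl}\,M_{ik,j}\otimes1_{n_j} \tag{5}$$
*for an admissible family $M$.*

*Proof.* Write (1) with $x=u_c$ and $y=u_b^*$, then multiply by $u_a^*$ on the left and by $\hat u_d$ on the right:
$$u_a^*\hat u_b^*\,\mathcal D\,u_c\hat u_d=u_a^*\mathcal Du_c\,(\hat u_b^*\hat u_d)+(u_a^*u_c)\,\hat u_b^*\mathcal D\hat u_d-(u_a^*u_c)\,\mathcal D\,(\hat u_b^*\hat u_d).$$
Evaluate between $v=v_{ij}^r$ and $w=v_{kl}^s$. By (2), the factors in parentheses become Kronecker symbols:
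$$\langle a\,r\,b|\,\mathcal D\,|c\,s\,d\rangle=\delta_{bd}\,\langle u_av,\mathcal Du_cw\rangle+\delta_{ac}\,\langle\hat u_bv,\mathcal D\hat u_dw\rangle-\delta_{ac}\delta_{bd}\,\langle v,\mathcal Dw\rangle. \tag{6}$$

The last term is zero. Indeed, if $a=c$ and $b=d$, then $v$ and $w$ lie in the same $V_{ij}$ and have the same chirality, whereas $\mathcal D$ reverses chirality.

The first two terms are the matrix elements of $\Delta$ and of $\hat\Delta=\sum_eu_e\mathcal Du_e^*$, because $\hat u_e^*|c\,s\,d\rangle=\delta_{ed}\,u_cw$ and $u_e^*|c\,s\,d\rangle=\delta_{ec}\,\hat u_dw$. Hence $\mathcal D=\Delta+\hat\Delta$, and (5) holds with
$$(M_{ik,j})_{ar,\,cs}=\langle u_av^r_{ij},\ \mathcal D\,u_cv^s_{kj}\rangle .$$
This family is admissible because $\mathcal D$ is hermitian and reverses chirality. $\square$

**Corollary 2.4.** *$\Delta$ is the only operator that anticommutes with $\chi$, commutes with $\hat{\mathcal A}$ and satisfies $\mathcal D=\Delta+\hat\Delta$. It is hermitian, and it is a 1-form:*
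$$\Delta=-\sum_eu_e\,[\mathcal D,u_e^*]. \tag{7}$$

*Proof.* By (4), (5) and admissibility, $\Delta$ is hermitian, anticommutes with $\chi$ and commutes with $\hat{\mathcal A}$. The difference $Z$ of two solutions commutes with $\hat{\mathcal A}$, and also with $\mathcal A$ because $Z=-\hat Z$. By orientability it commutes with $\chi$. It also anticommutes with $\chi$, so $Z=0$. Formula (7) is the identity $\Delta=\mathcal D-\hat\Delta$. $\square$

### 2.4 The classification

We can now collect these results and add the converse.

**Theorem 2.5.** *Let $\mu\in M_N(\mathbb Z)$ be symmetric with $\det\mu\ne0$, and let $M$ be an admissible family. On*
$$\mathcal H=\bigoplus_{i,j}\mathbb C^{n_i}\otimes\mathbb C^{|\mu_{ij}|}\otimes\mathbb C^{n_j},$$
*define the representation and $\mathcal J$ by (4), and $\Delta$ by (5). Put $\chi=\mathrm{sign}(\mu_{ij})$ on $\mathcal H_{ij}$ and $\mathcal D=\Delta+\mathcal J\Delta\mathcal J^{-1}$.*

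1. *These data form a finite spectral triple with multiplicity matrix $\mu$.*
2. *Every finite spectral triple over $\mathcal A$ is equivalent to one of them.*
3. *The pairs $(\mu,M)$ and $(\mu',M')$ give equivalent triples if and only if $\mu=\mu'$ and there are unitaries $g_{ij}\in U(|\mu_{ij}|)$ such that*
$$g_{ji}=\overline{g_{ij}},\qquad M'_{ik,j}=(1\otimes g_{ij})\,M_{ik,j}\,(1\otimes g_{kj})^*.$$

*Proof.* 1. Since $\mu$ is symmetric, $\mathcal J$ is an antiunitary involution commuting with $\chi$. Conjugating $y$ by $\mathcal J$ gives the middle formula of (4), and reality follows. We have $\chi=\sum_{i,j}\mathrm{sign}(\mu_{ij})\,1_i\hat 1_j$ and $\mathrm{Tr}(\chi p_i\hat p_j)=\mu_{ij}$, which give orientability and Poincaré duality. The representation is faithful because $\mu$ has no zero row.

The operator $\Delta$ is hermitian, anticommutes with $\chi$ and commutes with $\hat{\mathcal A}$. Thus $\mathcal D$ is hermitian, anticommutes with $\chi$ and commutes with $\mathcal J$. Since $\hat\Delta$ commutes with $\mathcal A$, the commutator $[\mathcal D,x]=[\Delta,x]$ commutes with $\hat{\mathcal A}$.

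2. This is the content of Propositions 2.1–2.3.

3. A unitary intertwining the representations, $\mathcal J$ and $\chi$ preserves $\mu$, maps $V_{ij}$ onto $V'_{ij}$, and intertwines the operators $u_a\hat u_b$. It is therefore of the form $\bigoplus1\otimes g_{ij}\otimes1$, and commutation with $\mathcal J$ means $g_{ji}=\overline{g_{ij}}$. Conversely, every such operator intertwines these data. By Corollary 2.4, it carries $\mathcal D$ to $\mathcal D'$ exactly when it carries $\Delta$ to $\Delta'$, which is the stated relation. $\square$

Parts 1 and 2, together with Corollary 2.4, are the classification of [4, §2.2.5]. Part 3 describes the moduli space in the sense of [5].

### 2.5 Diagrams

Following [3, 4], place a vertex of sign $\mathrm{sign}(\mu_{ij})$ at each $(i,j)$ with $\mu_{ij}\neq0$, and join two vertices when the corresponding block of $\mathcal D$ is nonzero. The rules for these diagrams can be read from (6). Its first term gives the links with $j=l$, and its second term gives their mirror images, with $i=k$. There are no other links, and every link joins opposite signs.

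**Example.** Take $\mathcal A=M_2(\mathbb C)\oplus\mathbb C$, with $\mu_{11}=0$, $\mu_{12}=\mu_{21}=-1$ and $\mu_{22}=1$. The only free datum is the column $z=M_{12,2}\in\mathbb C^2$. On $\mathcal H_{12}\oplus\mathcal H_{21}\oplus\mathcal H_{22}$ we obtain
$$\mathcal D=\begin{pmatrix}0&0&z\\0&0&\bar z\\z^*&\bar z^{\,*}&0\end{pmatrix}.$$

## 3. Real algebras

### 3.1 The multiplicity matrix

The standard model requires a real algebra. Let $\mathcal A$ now be a direct sum of algebras $M_n(\mathbb R)$, $M_n(\mathbb C)$ and $M_n(\mathbb H)$, represented real-linearly on the complex space $\mathcal H$. As in [4, §2.5], torsion is ignored in Poincaré duality. That axiom then asks for $\det\big(\mathrm{Tr}(\chi q_\alpha\hat q_\beta)\big)\ne0$, where $q_\alpha$ is a minimal projection of the $\alpha$-th summand.

Write $\mathcal A_{\mathbb C}=\mathcal A\otimes_{\mathbb R}\mathbb C=\bigoplus_iM_{n_i}(\mathbb C)$. A summand $M_n(\mathbb R)$ contributes one block of size $n$, and $M_n(\mathbb H)$ one block of size $2n$. A summand $M_n(\mathbb C)$ contributes two blocks of size $n$, through $x\mapsto(x,\bar x)$. Let $i\mapsto\bar\imath$ exchange the two blocks of each complex summand and fix the others. The conjugation $\sigma$ of $\mathcal A_{\mathbb C}$ that fixes $\mathcal A$ satisfies $\sigma(1_i)=1_{\bar\imath}$.

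The representation extends complex-linearly to $\mathcal A_{\mathbb C}$, possibly with a kernel. Reality, orientability and the first order condition remain true. Sections 2.1–2.3 therefore apply unchanged, and yield a matrix $\mu$ indexed by the blocks of $\mathcal A_{\mathbb C}$.

### 3.2 The chirality and Poincaré duality

Let $R_{\alpha i}$ be the rank of the $i$-th block of $q_\alpha$. It is $0$ unless $i$ comes from the summand $\alpha$. In that case it is $2$ for a quaternionic summand and $1$ otherwise.

**Proposition 3.1.** *Theorem 2.5 holds for a real algebra, with the condition $\det\mu\neq0$ replaced by*
$$\mu_{ij}\,\mu_{\bar\imath\bar\jmath}\ge0\ \text{ for all } i,j,\qquad\text{and}\qquad\det(R\mu R^t)\ne0 .$$
*The operator $\Delta$ is still a 1-form with coefficients in $\mathcal A$.*

*Proof.* It remains to decide when a normal form satisfies Poincaré duality, faithfulness and orientability over $\mathcal A$ itself.

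By (4), $\mathrm{Tr}(\chi q_\alpha\hat q_\beta)=(R\mu R^t)_{\alpha\beta}$, which settles Poincaré duality. If this matrix is nondegenerate, no $q_\alpha$ acts as zero, so the representation of $\mathcal A$ is faithful.

Suppose that $\chi=\sum_\nu x^\nu\hat y^\nu$ with $x^\nu,y^\nu\in\mathcal A$. Let $\tau_i$ be the normalized trace of the $i$-th block. If $\mu_{ij}\ne0$, taking the normalized trace on $\mathcal H_{ij}$ gives
$$\mathrm{sign}(\mu_{ij})=\sum_\nu\tau_i(x^\nu)\,\overline{\tau_j(y^\nu)}.$$
Since $\tau_{\bar\imath}=\overline{\tau_i}$ on $\mathcal A$, the entries $\mu_{ij}$ and $\mu_{\bar\imath\bar\jmath}$ have the same sign when both are nonzero.

Conversely, assume this sign condition. Put $t_{ij}=\mathrm{sign}(\mu_{ij}+\mu_{\bar\imath\bar\jmath})$, so that $t_{ij}=t_{\bar\imath\bar\jmath}$ and $\chi=\sum t_{ij}1_i\hat1_j$. Write $1_i=f_i+\sqrt{-1}\,h_i$ with $f_i,h_i\in\mathcal A$. Then
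$$\chi=\tfrac12\sum_{i,j}t_{ij}\big(1_i\hat1_j+1_{\bar\imath}\hat1_{\bar\jmath}\big)=\sum_{i,j}t_{ij}\big(f_i\hat f_j+h_i\hat h_j\big),$$
which is orientability over $\mathcal A$.

Finally, the $\sigma(u_e)$ are the elements of §1.2 for a second identification of $\mathcal A_{\mathbb C}$ with block diagonal matrices, namely $x\mapsto\overline{\sigma(x)}$, where the bar is entrywise conjugation. By the uniqueness of $\Delta$, formula (7) holds for them too. Write $u_e=u_e'+\sqrt{-1}\,u_e''$ with $u_e',u_e''\in\mathcal A$. The mean of the two formulas is
$$\Delta=-\sum_e\Big(u'_e\,[\mathcal D,(u_e')^*]+u''_e\,[\mathcal D,(u_e'')^*]\Big).\qquad\square$$

## Conclusion

In the basis $u_a\hat u_bv_{ij}^r$, each axiom has a single role. Reality gives the representation through (3). Orientability makes $\chi$ a sign on each corner $V_{ij}$, and Poincaré duality is the nondegeneracy of the matrix of their signed dimensions. One substitution in the first order condition then gives every matrix element of $\mathcal D$ through (6). The splitting of the Dirac operator, its tensor form and the diagram rules all follow from that last identity.
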